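\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\P{\mathcal P}
\def\supp{\operatorname{supp}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Discreteness of optimal measures for analytic energies on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the discreteness of energy minimizing measures on spheres is governed by the analytic continuation of the kernel $f$ to inner products $t>1$, that is, to imaginary distances. If $f'$ fails to be positive at a single point $t\ge1$, then in every dimension all minimizers have finite support. The same holds if $f$ is meromorphic, is not a polynomial, and has at most power growth along $[1,\infty)$. For meromorphic kernels of power growth we obtain a complete answer: a minimizer with infinite support exists on some compact subset of some sphere if and only if $f$ is a polynomial with $f'>0$ on $[1,\infty)$. We also show that minimizers are finitely supported for almost every kernel in the standard ensembles of Gaussian analytic functions, and for an open dense set of smooth kernels. The two criteria apply to projective and Euclidean spaces as well.
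\end{abstract}

\maketitle

\section{Introduction}

One expects particles that repel each other at short range to spread out. Nevertheless, for many smooth interactions the best way to distribute a unit of mass is to concentrate it at finitely many points. This paper is about the reason for this clustering.

For a kernel $f\in C[-1,1]$ and a nonempty compact set $Y\subset\S^{d-1}$, consider the energy
\begin{equation}\label{eq:energy}
I_f(\mu)=\int_Y\int_Y f(\langle x,y\rangle)\,d\mu(x)\,d\mu(y)
\end{equation}
on the set $\P(Y)$ of Borel probability measures on $Y$. We call its global minimizers \emph{minimizers on $Y$}. The main case is $Y=\S^{d-1}$. Bilyk, Glazyrin, Matzke, Park, and Vlasiuk \cite{BGMPV1} proved that tight designs and the $600$-cell minimize the $p$-frame energies, $f(t)=|t|^p$, for certain ranges of $p$. They conjectured that minimizers of these energies are discrete unless $p$ is an even integer, that is, unless the kernel is a polynomial. Discreteness has also been conjectured for causal variational principles \cite{FS}. Behind these conjectures stands a general question: \emph{which kernels force their minimizers to be discrete?}

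The answer is known when the short range repulsion is weak. Following the work of Bj\"orck \cite{Bj}, Carrillo, Figalli, and Patacchini \cite{CFP} proved discreteness for potentials that behave like $-|x-y|^\alpha$, $\alpha>2$, near the diagonal. For an analytic kernel this means $f'(1)=0$. As stressed in \cite{BGMPV1}, the delicate case is the endpoint $\alpha=2$, in which $f'(1)>0$. It contains the positive definite kernels, which are minimized by the surface measure, along with kernels whose minimizers are tight designs. In this case, it is shown in \cite{BGMPV2} that for analytic $f$ which is not positive definite up to a constant, the support of a minimizer has empty interior, and is finite when $d=2$. The same paper shows that \emph{some} minimizer is discrete if only finitely many Gegenbauer coefficients of $f$ are positive. Recently Park \cite{Park} proved that all minimizers are finitely supported for rational powers of polynomials with large denominators. For kernels with poles, logarithms, or irrational powers he obtained finiteness under the assumption that $Y$ is a semialgebraic curve or that the support is semialgebraic.

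We give two general criteria which require no information about the support and hold in every dimension. Both involve the values of $f$ to the right of $t=1$, although these never appear in \eqref{eq:energy}. We say that $f$ \emph{extends to $[1,R)$}, where $1<R\le\infty$, if on some interval $(1-\delta,1]$ it agrees with a nonconstant real analytic function on $(1-\delta,R)$. The extension is also denoted by $f$. On the rest of $[-1,1]$ only continuity is assumed.

\begin{theorem}\label{t:main}
Let $f\in C[-1,1]$ extend to $[1,R)$, and assume one of the following.
\begin{enumerate}[(i)]
\item $f'(t)\le0$ for some $t\in[1,R)$.
\item $R=\infty$, the extension continues to a meromorphic function on $\C$ which is not a polynomial, and $f(t)\le Ct^A$ on $[1,\infty)$ for some constants $C,A$.
\end{enumerate}
Then for each $d$ there is $N=N(f,d)$ such that every minimizer of $I_f$ on $\S^{d-1}$, or on any compact subset of it, is supported on at most $N$ points.
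\end{theorem}

The same statement holds on projective spaces, with the cosine of the geodesic distance in place of the inner product. Both versions are special cases of a theorem in $\R^d$, see Section~\ref{sec:euclid}.

Part (i) contains the mildly repulsive case, which corresponds to the point $t=1$. It applies, for example, to $\cos(\lambda t)$ with $\lambda\ne0$, and to $|t|^p-\varepsilon|t|^q$ for all $0<p<q$ and $\varepsilon>0$. Part (ii) applies to $\tanh(\lambda t)$, to the orthogonalizing kernels $1-e^{-\lambda^2t^2}$ and $t^2/(1+t^2)$, and to the sum of any of these with any polynomial.

For polynomials, condition (i) turns out to be necessary as well. This leads to a classification in which, as in the conjecture of \cite{BGMPV1}, the only exceptions to discreteness are polynomials.

\begin{theorem}\label{t:class}
Let $f$ be a nonconstant meromorphic function on $\C$, finite and real on $[-1,\infty)$, with $f(t)\le Ct^A$ on $[1,\infty)$. Then the following are equivalent.
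\begin{enumerate}[(i)]
\item For some $d$ and some compact $Y\subset\S^{d-1}$, the energy $I_f$ has a minimizer on $Y$ with infinite support.
\item $f$ is a polynomial, and $f'(t)>0$ for all $t\ge1$.
\end{enumerate}
\end{theorem}

We also prove that discreteness is the rule, in the sense of probability and in the sense of topology.

\begin{theorem}\label{t:typical}
\begin{enumerate}[(i)]
\item Let $f(t)=f_0(t)+\sum_{n\ge0}a_n\xi_nt^n$, where $f_0$ is a real polynomial and the $\xi_n$ are independent standard Gaussian variables. Suppose that infinitely many of the real numbers $a_n$ are nonzero, that $\sum a_nt^n$ has radius of convergence $R>1$, and that either $R=\infty$ or $\sum n^2a_n^2R^{2n}=\infty$. Then almost surely the conclusion of Theorem~\ref{t:main} holds for $f$.
\item For each $d$ there is an open dense set of kernels $f\in C^\infty[-1,1]$ for which every minimizer on every compact $Y\subset\S^{d-1}$ has finite support.
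\end{enumerate}
\end{theorem}

Part (i) includes the Kac and Weyl ensembles, $a_n=R^{-n}$ and $a_n=1/\sqrt{n!}$.

Our results do not settle the conjecture of \cite{BGMPV1} itself. The kernel $|t|^p$ is increasing on $[1,\infty)$, and its extension is either a polynomial or has a branch point. We return to this in Section~\ref{sec:remarks}.

The proof of Theorem~\ref{t:main} starts from the known fact that, up to a constant, the kernel is positive definite on the support of a minimizer. If the support is infinite, this positivity spreads to a complex analytic set of positive dimension, which can be followed arbitrarily far into the complex domain. Along it, the diagonal values of the kernel are the values of $f$ on $[1,R)$, and the maximum principle constrains them. The way we produce the analytic set, by writing a Hermitian kernel as a difference of squared norms, is borrowed from D'Angelo's theory of real hypersurfaces \cite{DA}. Extending it by steps of uniform length follows an idea of Diederich and Forn{\ae}ss \cite{DF}. Continuation of positive kernels goes back to Calabi \cite{Ca}, and was applied to energy minimizers along algebraic arcs in \cite{Park}.

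Section~\ref{sec:prelim} collects the preliminary material, and Theorem~\ref{t:main} is proved in Section~\ref{sec:discrete}. Section~\ref{sec:poly} treats polynomial kernels and completes the proof of Theorem~\ref{t:class}. Theorem~\ref{t:typical} is proved in Section~\ref{sec:typical}.

\section{Positivity and complexification}\label{sec:prelim}

\subsection{Energies in Euclidean space}\label{sec:euclid}

For a closed set $Y\subset\R^d$ and a potential $w$, we minimize $\iint w(|x-y|^2)\,d\mu(x)\,d\mu(y)$ over $\P(Y)$.

\begin{theorem}\label{t:euclid}
Let $w\in C[0,\infty)$ be bounded below. Suppose that the function $\phi(s)=w(-s)$, defined for small $s\le0$, extends to a nonconstant real analytic function on $(-\delta,R)$, where $0<R\le\infty$. Assume one of the following.
\begin{enumerate}[(a)]
\item $\phi'(s)\le0$ for some $s\in[0,R)$.
\item $R=\infty$, $\phi$ continues to a meromorphic function on $\C$ which is not a polynomial, and $\phi(s)\le C(1+s)^A$ for $s\ge0$.
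\end{enumerate}
Then there is $N=N(w,d)$ such that, for every closed $Y\subset\R^d$, the support of every minimizer on $Y$ has at most $N$ points in each closed unit ball.
\end{theorem}

For instance, (a) holds for $w(s)=\lambda s+e^{-s}-\varepsilon e^{-2s}$ with any $\lambda\ge0$ and $\varepsilon>0$, and (b) holds for $w(s)=\lambda s+(1+e^{s-1})^{-1}$.

Theorem~\ref{t:main} follows by taking $w(s)=f(1-s/2)$ on $[0,4]$, continued by a constant, since $|x-y|^2=2-2\langle x,y\rangle$ on the sphere. A compact projective space embeds in the unit sphere of a space of Hermitian matrices by $x\mapsto\Pi_x$, and $\|\Pi_x-\Pi_y\|^2=1-\cos\vartheta(x,y)$ when the geodesic distance $\vartheta$ takes values in $[0,\pi]$, see \cite[Section 2.1]{BGMPV1}. There we take $w(s)=f(1-s)$.

Adding a constant to $w$, we assume from now on that $w\ge0$. The next lemma is known \cite{BGMPV2,Park}, and we include its short proof.

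\begin{lemma}\label{l:psd}
If $\mu$ is a minimizer on $Y$, then the kernel $w(|x-y|^2)$ is positive semidefinite on $\supp\mu$.
\end{lemma}

\begin{proof}
Write $I(\cdot,\cdot)$ for the bilinear form of the energy. Fix $x_i\in\supp\mu$ and $c_i\in\R$, and let $\mu_i$ be the normalized restriction of $\mu$ to a small ball around $x_i$. Put $\nu=\sum c_i\mu_i$, $c=\sum c_i$, and $\eta=\nu-c\mu$. Then $\mu\pm t\eta\in\P(Y)$ for small $t$, so $I(\mu,\eta)=0$ and $I(\eta,\eta)\ge0$. Hence $I(\nu,\nu)\ge c^2I(\mu,\mu)\ge0$. Now let the balls shrink.
\end{proof}

\subsection{Analytic sets}

We use standard properties of complex analytic sets, all of which can be found in \cite{Ch}. The common zeros of any family of holomorphic functions on a ball $B(a,r)\subset\C^d$ form a closed analytic subset of the ball. Each non-isolated point of such a set lies on an irreducible component $V$ of positive dimension. This component is connected, has no isolated points, and is not a finite union of proper analytic subsets. Its regular part is a connected complex manifold, dense in $V$. Finally, we have the maximum principle: if $a\in V$ and $\psi$ is pluriharmonic near $V$, then
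\begin{equation}\label{eq:max}
\psi(b)\ge\psi(a)\quad\text{for some } b\in V \text{ with } |b-a|=r/2 .
\end{equation}

\subsection{Positive sets}

Let $\Omega\subset\C$ be an open set containing $0$, symmetric with respect to the real axis, on which $\phi$ is holomorphic and satisfies $\phi(\bar\omega)=\overline{\phi(\omega)}$. It will be specified in each case. For $u\in\C^d$ write $u^2=\sum u_j^2$, and define the Hermitian kernel
\[
K(z,\zeta)=\phi\big(-(z-\bar\zeta)^2\big).
\]
For nearby real points $K(x,y)=w(|x-y|^2)$. On the diagonal,
\begin{equation}\label{eq:diag}
K(z,z)=\phi(\rho(z)),\qquad \rho(z)=4|\Im z|^2=2|z|^2-2\Re z^2 .
\end{equation}

\begin{definition}
A set $S\subset\C^d$ is \emph{positive} if $-(z-\bar\zeta)^2\in\Omega$ for all $z,\zeta\in S$, and $K$ is positive semidefinite on $S$.
\end{definition}

By Lemma~\ref{l:psd}, every subset of small diameter of the support of a minimizer is positive. The following lemma enlarges a positive set to an analytic one. The finite set $Z$ is needed only in case (b).

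\begin{lemma}\label{l:extend}
Let $Z\subset\C^d$ be finite, let $B=B(a,r)$, and let $P$ be the closed polydisc with center $a$ and radius $4r$. Suppose that $-(z-\bar\zeta)^2\in\Omega$ for all $z,\zeta\in P\cup Z$. Then there are bounded maps $F,G$ from the disjoint union $B\sqcup Z$ to $\ell^2$, holomorphic on $B$, with the following property. For $S\subset B$, the set $S\cup Z$ is positive if and only if $G=TF$ on $S\sqcup Z$ for some linear contraction $T$ of $\ell^2$.

In particular, if $S\cup Z$ is positive, then $S$ lies in the closed analytic subset
\[
V_T=\{z\in B:\ G(z)=TF(z)\}
\]
of $B$, and $V_T\cup Z$ is positive.
\end{lemma}

\begin{proof}
Index the coordinates of $\ell^2$ by the multi-indices $\alpha$ and the points of $Z$. For $z\in B$ let $e(z)$ have the coordinates $(z-a)^\alpha/(2r)^{|\alpha|}$, and zeros in the remaining places. For $z\in Z$ let $e(z)$ be the corresponding basis vector. Expanding $K$ in power series at $a$ gives $K(z,\zeta)=\langle He(z),e(\zeta)\rangle$ with a Hermitian matrix $H$. By the Cauchy estimates on $P$, its entries are $O(2^{-|\alpha|-|\beta|})$, where the indices from $Z$ count as having length zero. So $H$ is a bounded operator. Write $H=H_+-H_-$ with $H_\pm\ge0$, and put $F=H_+^{1/2}e$ and $G=H_-^{1/2}e$. Then
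\[
\sum_{i,j}c_i\bar c_jK(z_i,z_j)=\Big\|\sum_ic_iF(z_i)\Big\|^2-\Big\|\sum_ic_iG(z_i)\Big\|^2 .
\]
Thus $S\cup Z$ is positive exactly when $F(z)\mapsto G(z)$, $z\in S\sqcup Z$, defines a contraction on the closed span of these vectors $F(z)$. We extend it by zero on the orthogonal complement.
\end{proof}

\section{Discreteness of minimizers}\label{sec:discrete}

We prove Theorem~\ref{t:euclid}. By Lemma~\ref{l:psd} and a covering argument, it suffices to show the following.
\begin{equation}\label{eq:goal}
\text{There are $\eta,N_0>0$ such that every positive $S\subset\R^d$ of diameter $<\eta$ has $|S|\le N_0$.}
\end{equation}

\subsection{Mild repulsion}

The first case is essentially that of \cite{CFP}.

\begin{lemma}\label{l:mild}
If $\phi'(0)\le0$, then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
We have $\phi(0)-\phi(-r^2)=cr^{2j}(1+O(r^2))$ with $c\ne0$. If $c<0$, a positive set of small diameter has at most one point. Otherwise $c>0$ and $j\ge2$. Put $D(r)=(\phi(0)-\phi(-r^2))^{1/2}$. On a positive set, $D(|x-y|)$ is a distance between vectors in a Hilbert space, so it satisfies the triangle inequality. For small $r$ we have $D(r)\le1.1\sqrt c\,r^j$ and $D'(r)\ge1.8\sqrt c\,r^{j-1}$.

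Suppose that three points of $S$ form an angle of at least $5\pi/6$, with adjacent sides $r_1\ge r_2$. The third side satisfies $r_3\ge r_1+0.8r_2$, so
\[
D(r_3)-D(r_1)\ge1.44\sqrt c\,r_2^j>D(r_2),
\]
which is impossible. Now cover $\S^{d-1}$ by $m$ sets of angular diameter at most $\pi/6$. For $y\in S$, let $J(y)$ be the collection of those sets that contain the direction of $y-x$ for some $x\in S\setminus\{y\}$. If $J(y)=J(z)$ and $y\ne z$, then for some $x\in S$ the directions of $z-y$ and $y-x$ lie in the same set, and this gives a forbidden angle at $y$. Hence $|S|\le2^m$.
\end{proof}

\subsection{Kernels that are not increasing}

Assume (a) and $\phi'(0)>0$. Let $s_1$ be the first zero of $\phi'$ in $(0,R)$, so that $\phi''(s_1)\le0$. Take for $\Omega$ a small convex neighborhood of $[0,s_1]$.

\begin{proposition}\label{p:first}
No point $a$ with $\rho(a)<s_1$ is a non-isolated point of a positive set.
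\end{proposition}

\begin{proof}
Let $X$ be the set of such points, and suppose that it is nonempty. Put $s^*=\sup_X\rho\le s_1$. The kernel $K$ is invariant under real translations, so there is one $r>0$ for which Lemma~\ref{l:extend}, with $Z=\emptyset$, applies at every $a$ with $\rho(a)\le s_1$.

Choose $a\in X$ with $\rho(a)>s^*-r^2/2$. By the lemma, $a$ lies on a positive irreducible analytic subset $V$ of $B(a,r)$ of positive dimension. By \eqref{eq:diag}, the function $\rho(z)-2|z-a|^2$ is pluriharmonic. So \eqref{eq:max} gives $b\in V$ with
\[
\rho(b)\ge\rho(a)+r^2/2>s^* .
\]
The set $\rho(V)$ is an interval, and all points of $V$ with $\rho<s_1$ belong to $X$. Therefore $s^*=s_1$, and $\rho-s_1$ takes both signs on $V$.

The regular part of $V$ is connected, and the strictly plurisubharmonic function $\rho$ is not constant on any open piece of it. So $\rho-s_1$ takes both signs in every neighborhood of some regular point. Intersecting a coordinate ball with a complex line, we obtain a holomorphic map $\gamma$ from a disc into $V$ such that $\varrho=\rho\circ\gamma$ takes values on both sides of $s_1$. The level set $E=\{\varrho=s_1\}$ disconnects the disc, and hence has an accumulation point in it.

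Since $V$ is positive, the kernel
\[
L(\lambda,\lambda')=\partial_\lambda\partial_{\bar\lambda'}K(\gamma(\lambda),\gamma(\lambda'))
\]
is positive semidefinite, being a limit of difference quotients. With $u=\phi\circ\varrho$, formula \eqref{eq:diag} gives
\[
L(\lambda,\lambda)=\partial\bar\partial u=\phi'(\varrho)\,\partial\bar\partial\varrho+\phi''(\varrho)\,|\partial\varrho|^2 .
\]
This is nonpositive on $E$. By the Cauchy--Schwarz inequality, $L(\lambda,\lambda')=0$ for all $\lambda\in E$ and all $\lambda'$. As $L$ is holomorphic in $\lambda$, it vanishes identically. Thus $u$ is harmonic, and $\partial u=\phi'(\varrho)\,\partial\varrho$ is a holomorphic function vanishing on $E$. It follows that $u$ is constant. Then $\phi$ is constant on an interval, a contradiction.
\end{proof}

\subsection{Meromorphic kernels}

Assume (b), with $A\ge1$, and let $\Omega$ be the complement of the set of poles of $\phi$.

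\begin{proposition}\label{p:second}
No real point is a non-isolated point of a positive set.
\end{proposition}

\begin{proof}
Suppose otherwise. By Lemma~\ref{l:extend} there is a positive irreducible analytic set $V_0$ of positive dimension. Let $W$ be its complex affine hull, and $m=\dim W$. Fix an integer $n\ge m(2A+1)$, so that
\begin{equation}\label{eq:n}
\frac n{n-m}\le2,\qquad\frac m{n-m}\le\frac1{2A}.
\end{equation}
Finitely many proper affine subspaces of $W$ cannot cover $V_0$. So we can choose, one point at a time, a set $Z=\{\zeta_1,\dots,\zeta_n\}\subset V_0$ in which any $m+1$ points are affinely independent. Put $h_j(z)=-(z-\bar\zeta_j)^2$. The constants below may depend on $\phi$ and $Z$ only.

The difference $h_j(z)-h_i(z)$ equals a constant plus twice the Hermitian product of $z$ and $\zeta_j-\zeta_i$. Hence, for any $m+1$ indices, one of the corresponding differences has modulus at least $2c_0|z|$ whenever $z\in W$ and $|z|\ge L_0$. Consequently, for such $z$ and any $\omega\in\C$,
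\begin{equation}\label{eq:general}
|h_j(z)-\omega|\ge c_0|z|\quad\text{for all but at most $m$ indices } j .
\end{equation}

\emph{Step 1: extension.} Let $X$ consist of the non-isolated points of all sets $S\subset W$ for which $S\cup Z$ is positive. Then $V_0\subset X$. For $z\in X$, positivity and \eqref{eq:diag} give
\begin{equation}\label{eq:growth}
|\phi(h_j(z))|\le\sqrt{K(z,z)K(\zeta_j,\zeta_j)}\le C_1(1+|z|)^A .
\end{equation}
Fix $L$. For $a\in X$ with $|a|\le L$, the numbers $h_j(a)$ are bounded, and by \eqref{eq:growth} they stay at a fixed distance from the poles of $\phi$. So does $\rho(a)\in[0,4L^2]$. Therefore Lemma~\ref{l:extend} applies at all such $a$ with the same radius $r=r(L)\le1$. Taking a component of $V_T\cap W$, we see that each such $a$ lies on an irreducible analytic subset $V$ of $B(a,r)$, of positive dimension, with $V\subset X$.

\emph{Step 2: every disc is reached.} Let $\Delta\subset\C$ be the open disc with center $\omega_0$ and radius $\varepsilon\le1$, and put
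\[
L=C_2(1+|\omega_0|)^2\varepsilon^{-1/(2A)},
\]
where $C_2$ is large. We claim that $h_j(z)\in\Delta$ for some $j$ and some $z\in X$ with $|z|\le L+1$.

If not, the function $\Pi=\prod_j(h_j-\omega_0)^{-1}$ satisfies $0<|\Pi|\le\varepsilon^{-n}$ on this part of $X$. Let $\theta=(L+1)^{-2}$ and $\Theta(z)=\log|\Pi(z)|+\theta|z|^2$. For $a\in X$ with $|a|\le L$, apply \eqref{eq:max} to the set $V$ from Step 1 and the pluriharmonic function $\Theta(z)-\theta|z-a|^2$. We get $b\in X$ with $|b-a|\le1$ and $\Theta(b)\ge\Theta(a)+\theta r^2/4$. Start at $\zeta_1$ and iterate. Since $\Theta$ is bounded above, after finitely many steps we arrive at $b\in X$ with $L<|b|\le L+1$ and $|\Pi(b)|\ge e^{-1}|\Pi(\zeta_1)|$. By \eqref{eq:general},
\[
e^{-1}\big(C_3(1+|\omega_0|)\big)^{-n}\le|\Pi(b)|\le\varepsilon^{-m}(c_0L)^{m-n},
\]
where $C_3\ge1$. In view of \eqref{eq:n}, this gives $c_0L\le eC_3^2(1+|\omega_0|)^2\varepsilon^{-1/(2A)}$, which is false for large $C_2$. The claim follows. Combined with \eqref{eq:growth}, it yields
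\begin{equation}\label{eq:inf}
\inf_\Delta|\phi|\le C_4(1+|\omega_0|)^{2A}\varepsilon^{-1/2}
\end{equation}
for every disc $\Delta$ of radius $\varepsilon\le1$.

\emph{Step 3: $\phi$ is a polynomial.} If $\omega_0$ were a pole, the left side of \eqref{eq:inf} would be at least a constant times $1/\varepsilon$ as $\varepsilon\to0$. So $\phi$ is entire. Suppose that $\Psi(\omega)=|\phi(\omega)|(1+|\omega|)^{-2A}$ is unbounded. Then there are points $\omega_0$ with $\Lambda=\Psi(\omega_0)$ arbitrarily large such that $\Psi\le2\Lambda$ on the disc of radius $1/\Lambda$ around $\omega_0$. Indeed, if this fails at some point, we move to a point of that disc where $\Psi$ is more than twice as large. The lengths of the moves are summable and $\Psi$ is locally bounded, so the process stops.

On this disc $|\phi|\le2^{2A+1}|\phi(\omega_0)|$. By the Schwarz lemma, $|\phi|\ge|\phi(\omega_0)|/2$ on the concentric disc of radius $\kappa/\Lambda$, where $\kappa=2^{-2A-3}$. Now \eqref{eq:inf} gives $\Lambda/2\le C_4(\Lambda/\kappa)^{1/2}$, which is false for large $\Lambda$. Thus $\Psi$ is bounded and $\phi$ is a polynomial, contrary to (b).
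\end{proof}

\subsection{The uniform bound}

\begin{proof}[Proof of Theorem~\ref{t:euclid}]
By Lemma~\ref{l:mild}, we may assume that Proposition~\ref{p:first} or Proposition~\ref{p:second} applies. If \eqref{eq:goal} fails, then after translations there are positive sets $S_k\subset\R^d$ with $0\in S_k\subset B(0,1/k)$ and $|S_k|\to\infty$. By Lemma~\ref{l:extend}, with $a=0$ and $Z=\emptyset$, we have $S_k\subset V_{T_k}$ for contractions $T_k$ and all large $k$. Along a subsequence, $T_k$ converges to a contraction $T$ in the weak operator topology. Each coordinate of $G-T_kF$ then converges boundedly, and hence locally uniformly, to the same coordinate of $G-TF$.

The set $V_T$ is positive and contains $0$, so $0$ is an isolated point of it. Therefore finitely many coordinates of $G-TF$ have an isolated common zero at $0$, and so do $d$ generic linear combinations of them. These define a holomorphic map $g$ into $\C^d$ with an isolated zero of some multiplicity $N_0$. The same combinations of coordinates of $G-T_kF$ define maps $g_k\to g$ that vanish on $S_k$. By Rouch\'e's theorem for holomorphic maps \cite{Ch}, for large $k$ the map $g_k$ has at most $N_0$ zeros in a fixed neighborhood of $0$. This contradicts $|S_k|\to\infty$.
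\end{proof}

\section{Polynomial kernels}\label{sec:poly}

\subsection{The size of the support}

For polynomials the bound in Theorem~\ref{t:main} can be made explicit.

\begin{proposition}
Let $f$ be a polynomial of degree $n$ with $f'(1)>0$ and $f'(t)\le0$ for some $t>1$. Then every minimizer on a compact subset of $\S^{d-1}$ has at most $2n^{d-1}$ atoms.
\end{proposition}

\begin{proof}
We may assume that $f\ge0$ on $[-1,1]$. Let $S$ be the support. Let $V$ be the set of common zeros, on the quadric $\{z^2=1\}\subset\C^d$, of all polynomials of degree at most $n$ that vanish on $S$. On polynomials of degree at most $n$, evaluation at a point of $V$ is a linear combination of evaluations at points of $S$. On the quadric we have $K(z,\zeta)=f(\sum z_j\bar\zeta_j)$, which has degree $n$ in each variable. So $K$ is positive semidefinite on $V$. By Proposition~\ref{p:first}, every point of $S$ is isolated in $V$. By B\'ezout's inequality, $V$ has at most $2n^{d-1}$ isolated points.
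\end{proof}

\subsection{Minimizers supported on curves}

The converse to Theorem~\ref{t:main}(i) rests on the following fact about compositions. We write $[z^j]$ for the coefficient of $z^j$.

\begin{lemma}\label{l:compose}
Let $g$ be a real polynomial of degree $n$ with $g(0)=0$ and $g'>0$ on $[0,\infty)$. Then there are $\varepsilon>0$ and $m$ such that the polynomial $q(z)=\varepsilon\sum_{j=1}^mz^j/j$ satisfies $[z^j]\,g(q(z))>0$ for all $1\le j\le nm$.
\end{lemma}

\begin{proof}
Write $g(x)=\sum_{l=1}^ng_lx^l$. Then $g_n>0$, and $g'(x)\ge c(1+x)^{n-1}$ on $[0,\infty)$ for some $c>0$. Put $c_{l,j}=[z^j]q^l$.

First let $j\le m$, so that $q$ may be replaced by $-\varepsilon\log(1-z)$. Comparing the powers of $y$ in $[z^j](1-z)^{-y}=\frac yj\prod_{i<j}(1+y/i)$, we find $c_{l,j}=\varepsilon^l\,l!\,e_{l-1}/j$. Here $e_k$ is the $k$th elementary symmetric function of $1,\frac12,\dots,\frac1{j-1}$. Counting the $k$-tuples with a repeated index gives
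\[
0\le e_1^k-k!\,e_k\le\binom k2\frac{\pi^2}6\,e_1^{k-2}\qquad(k\ge2).
\]
With $x=\varepsilon e_1$ we obtain
\[
[z^j]\,g(q)=\frac\varepsilon j\Big(g'(x)+O\big(\varepsilon^2(1+x)^{n-1}\big)\Big),
\]
where the implied constant depends only on $g$. Fix $\varepsilon$ so small that this is positive. The choice does not depend on $m$.

Now let $n\le m<j\le nm$ and $l<n$. The coefficient $c_{l,j}$ is the sum of the weights $\prod_\nu\varepsilon/j_\nu$ over all compositions $j=j_1+\dots+j_l$ with $1\le j_\nu\le m$. The largest part of such a composition exceeds $m/n$. Subtracting an integer $1\le i\le m/n$ from the first largest part increases the weight, and each composition of $j-i$ arises at most $l$ times. Hence $c_{l,j-i}\ge c_{l,j}/n$, and
\[
c_{l+1,j}\ge\sum_{i\le m/n}\frac\varepsilon i\,c_{l,j-i}\ge\Lambda\,c_{l,j},\qquad\Lambda=\frac\varepsilon n\sum_{i\le m/n}\frac1i .
\]
Choose $m$ so large that $\Lambda>1+\sum_{l<n}|g_l|/g_n$. Since $c_{n,j}>0$, we conclude that
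\[
[z^j]\,g(q)\ge c_{n,j}\Big(g_n-\Lambda^{-1}\sum_{l<n}|g_l|\Big)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}]
Theorem~\ref{t:main} shows that (i) implies (ii). Assume (ii), and apply Lemma~\ref{l:compose} to $g(x)=f(1+x)-f(1)$. For small $\delta>0$ put
\[
k(\theta)=1+q(\delta e^{i\theta})+q(\delta e^{-i\theta})-2q(\delta)=\sum_{j=0}^mb_j\cos j\theta .
\]
All $b_j$ are positive and $\sum b_j=1$. Therefore
\[
\gamma(\theta)=\big(\sqrt{b_0},\ \sqrt{b_1}\cos\theta,\ \sqrt{b_1}\sin\theta,\ \dots,\ \sqrt{b_m}\cos m\theta,\ \sqrt{b_m}\sin m\theta\big)
\]
parametrizes a simple closed curve $Y\subset\S^{2m}$, and $\langle\gamma(\theta),\gamma(\theta')\rangle=k(\theta-\theta')$.

The function $f\circ k$ is an even trigonometric polynomial of degree $nm$. For $1\le j\le nm$ its $j$th Fourier coefficient is
\[
\beta_j=\delta^j\big([z^j]\,g(q)+O(\delta)\big),
\]
because each contribution involving $q(\delta e^{-i\theta})$ or $q(\delta)$ has degree greater than $j$ in $\delta$. So these coefficients are positive when $\delta$ is small. Viewing $\mu\in\P(Y)$ as a measure on the circle, we get
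\[
I_f(\mu)=\beta_0+2\sum_{j=1}^{nm}\beta_j|\widehat\mu(j)|^2\ge\beta_0 .
\]
Equality holds for the uniform measure, whose support is all of $Y$.
\end{proof}

\section{Typical kernels}\label{sec:typical}

\subsection{Random kernels}

\begin{proof}[Proof of Theorem~\ref{t:typical}(i)]
Almost surely $f$ is analytic in the disc $|t|<R$. The standard deviation of $f'(t)$ is $\sigma(t)=(\sum n^2a_n^2t^{2n-2})^{1/2}$. By our assumptions, every polynomial is $o(\sigma(t))$ as $t\uparrow R$. Fix a sequence $t_j\uparrow R$. The event
\[
\liminf_{j\to\infty}f'(t_j)/\sigma(t_j)\le-1
\]
does not depend on $f_0$ or on any finite set of the $\xi_n$. For $f_0=0$ each ratio is a standard Gaussian variable, so by Fatou's lemma the event has positive probability. By Kolmogorov's zero--one law it has probability one. Hence almost surely $f'(t)<0$ for some $t\in[1,R)$, and Theorem~\ref{t:main}(i) applies.
\end{proof}

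\subsection{Smooth kernels}

Polynomials with a negative leading coefficient are dense in $C^\infty[-1,1]$, since any polynomial $P$ is the limit of $P-\varepsilon t^n$ with $n>\deg P$. So Theorem~\ref{t:typical}(ii) follows from the next proposition. We write $\Pi_k$ for the space of real polynomials of degree at most $k$ on $\R^d$, and we use the notation $I_f(\nu)$ for signed measures as well.

\begin{proposition}
Let $P$ be a polynomial of degree $n\ge1$ with leading coefficient $p_n<0$, and let $M=\dim\Pi_{n-1}$. For all $f$ in a neighborhood of $P$ in $C^{2M}[-1,1]$, every minimizer of $I_f$ on a compact subset of $\S^{d-1}$ is supported on at most $M$ points.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{l:psd}, there are kernels $f_k\to P$ and sets $S_k\subset\S^{d-1}$ of $M+1$ points such that $I_{f_k}(\nu)\ge0$ for all signed measures $\nu$ on $S_k$ with $\nu(1)=0$. Regard the signed measures on $S_k$ as a subspace $E_k$ of the dual space $\Pi_M^*$, on which we fix a norm. This subspace has dimension $M+1$. Passing to a subsequence, we may assume that $E_k\to E$ in the Grassmannian.

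Kergin interpolation \cite{Ke} assigns to a function $\psi$ of class $C^M$ on the closed unit ball a polynomial in $\Pi_M$ that agrees with $\psi$ on $S_k$. By Micchelli's integral formula \cite{Mi}, its coefficients are at most $C\|\psi\|_{C^M}$, with $C$ independent of the nodes. Therefore
\begin{equation}\label{eq:kergin}
|\nu(\psi)|\le C\|\nu\|\,\|\psi\|_{C^M}\qquad(\nu\in E_k).
\end{equation}
Applying this in each variable gives $|I_{f_k-P}(\nu)|=o(1)\|\nu\|^2$. As $n\le M$, the energy $I_P$ is a quadratic form on $\Pi_M^*$. Each $E_k$ contains a point mass, so the functional $\nu\mapsto\nu(1)$ does not vanish on $E$, and its kernels in $E_k$ converge to its kernel in $E$. We conclude that $I_P(\nu)\ge0$ for all $\nu\in E$ with $\nu(1)=0$.

Since $\dim E>M$, some nonzero $\nu\in E$ annihilates $\Pi_{n-1}$. Choose a monomial of least degree on which $\nu$ is nonzero, and write it as $x^\beta x^\alpha$ with $|\alpha|=n$. Let $\nu_k\in E_k$ converge to $\nu$. The measures $x^\beta\nu_k\in E_k$ are bounded by \eqref{eq:kergin}, so they have a limit point $\nu'\in E$. It satisfies $\nu'(Q)=\nu(x^\beta Q)$ for $Q\in\Pi_n$. Thus $\nu'$ annihilates $\Pi_{n-1}$ but not $x^\alpha$, and
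\[
I_P(\nu')=p_n\sum_{|\gamma|=n}\frac{n!}{\gamma!}\,\nu'(x^\gamma)^2<0,
\]
a contradiction.
\end{proof}

\section{Further remarks}\label{sec:remarks}

Neither the growth condition nor the absence of poles on $[1,\infty)$ can be removed from Theorem~\ref{t:main}(ii). The kernels $e^t$ and $1/(2-t)$ are positive definite, so the surface measure minimizes their energies.

Theorem~\ref{t:main}(i) has a simple meaning in terms of the Gegenbauer expansion $f=\sum\widehat f_nC_n$. Since $C_n'>0$ on $[1,\infty)$ for $n\ge1$, a kernel with nonnegative coefficients increases there for as long as the series converges. A single negative coefficient already prevents the surface measure from being optimal. Our theorem says that all minimizers are finitely supported as soon as the negative coefficients outweigh the positive ones in $\sum\widehat f_nC_n'(t)$ for one value $t>1$ inside the ellipse of convergence.

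Theorem~\ref{t:class} describes the kernels that force discreteness on all compact subsets of all spheres. On a fixed full sphere, minimizers can also be discrete for global reasons. The $p$-frame energy with odd $p$ shows the difference. Its kernel agrees near $t=1$ with the positive definite polynomial $t^p$, so positivity on small subsets of the support carries no information, and the conjecture of \cite{BGMPV1} for these exponents requires other tools.

Finally, we do not know a classification of the entire kernels of faster than polynomial growth on $[1,\infty)$ that admit minimizers with infinite support. We have also not determined whether $C^\infty$ can be replaced by $C^2$ in Theorem~\ref{t:typical}(ii).

\end{document}
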